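\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Adr}{\operatorname{Adr}}

\title{Sharp Advice--Query Tradeoffs for Selectors\\ without Hardness Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ben Daniel recently recognized P-selective languages with $n^2/4+O(n)$ advice
bits, using either unrestricted time or a circuit lower bound against SAT
gates. We remove the hypothesis and shorten the advice. For every integer
$c\ge1$, each P-selective language is decidable in deterministic polynomial
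time with $n^2/4-(c/2)n\log_2n+O(n)$ advice bits. The best earlier
unconditional bound was $n^2-n\log_2n+O(n)$.

We also determine the cost at every query budget. With $q$ selector queries,
where $n\le q\le2^n$, the optimal advice length is
\[
 \tfrac14(n-\log_2q)^2\pm O(n).
\]
The decoder is deterministic and nonadaptive, and runs in time $q\,n^{O(1)}$.
The lower bound holds for randomized decoders with adaptive access to
extensions of individual degree two. For polynomial $q$ the earlier bounds
differed by order $n\log n$.

The decoder rests on a coding theorem. A sample from an arbitrary distribution
can be described at the rate set by its R\'enyi entropy, with one linear-size
key replacing the shared randomness.
\end{abstract}

\section{Introduction}
A language is P-selective if a polynomial-time algorithm, given two strings,
returns one of them, and returns a member whenever it is given at least one.
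Such a language can be undecidable. Ko showed that quadratic advice
nevertheless makes it decidable in polynomial time~\cite{Ko83}. The selector
turns $\bits^n$ into a tournament in which members beat nonmembers. One can
choose at most $n$ members, called anchors, so that every member equals or
beats one of them. No nonmember does so, and Ko's advice spells out the
anchors. How much shorter can their description be if the decoder must expand
it in polynomial time?

\paragraph{Prior work.}
The class goes back to Selman~\cite{Sel79}. Hemaspaandra and Torenvliet proved
that $n+1$ bits are necessary, and sufficient for nondeterministic
decoders~\cite{HT96}. Linear deterministic advice is known under extra
assumptions, such as associativity of the selector~\cite{HHN04}. Without
assumptions, the record for polynomial time was $n^2-n\log_2n+O(n)$, which
comes from the domination bound of Szekeres and Szekeres~\cite{SS65}.

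The closest work is by Ben Daniel. In~\cite{BD26a} he showed that decoders
making $q$ Boolean queries need $(n-\log_2q)^2/4-O(n\log n)$ bits.
In~\cite[Theorem~1.1]{BD26b} he proved a lower bound of $n^2/4-O_q(n\log n)$
for polynomially many algebraic queries of degree two, and an upper bound of
$n^2/4+O(n)$ with unrestricted running time. He reached polynomial time under
the hypothesis $\mathrm H$ that $\mathrm E$ requires exponential-size circuits
with SAT gates~\cite[Theorem~1.4]{BD26b}, and asked whether a weaker hypothesis
would do.

We show that none is needed. We also improve both sides of his threshold, so
that they meet up to $O(n)$.

\paragraph{The model.}
We use the model of~\cite{BD26b}, and write $\log$ for $\log_2$ and $N$ for
$2^n$. A tournament on $\bits^n$ is given by its table $E$, where $E(x,y)=1$,
or $x\succ y$, means that $x$ beats $y$. A \emph{legal cut} is a tournament
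together with a set $P$ whose vertices beat all other vertices. A decoder must
decide whether $x\in P$ from $x$, queries, and an advice word. The word may
depend on the whole instance, but not on $x$ or the random tape. A Boolean
comparison reads one entry of $E$. For algebraic access in the sense
of~\cite{AW09}, the instance also fixes a polynomial over each finite field
$\F$, of degree at most two in each of $2n$ variables, that agrees with $E$ on
Boolean points. An algebraic query evaluates one of these polynomials at a
point of $\F^{2n}$.

\begin{theorem}[The threshold at every query budget]\label{main:tradeoff}
There is an absolute constant $C$ with the following property. Let
$n\le q\le N$ and put $L=\log(N/q)$.
\begin{enumerate}
\item One deterministic decoder, given $n$ and $q$, recognizes every legal cut
with at most $L^2/4+Cn$ advice bits. It makes at most $q$ nonadaptive Boolean
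comparisons and runs in time $q\,n^{O(1)}$.
\item For every randomized decoder making at most $q$ adaptive algebraic
queries, some legal cut with some degree-two extensions requires at least
$L^2/4-C(L+1)$ advice bits for error at most $1/3$ on every input.
\end{enumerate}
\end{theorem}

The second part places no limit on computation. At $q=n$, the budget of the
upper bound in~\cite{BD26b}, the threshold is
$n^2/4-\frac12n\log n\pm O(n)$. Randomness, adaptivity, degree-two access and
unlimited time together save only $O(n)$ bits. Taking $q=n^c$ gives the
statement for languages.

\begin{theorem}[Unconditional polynomial time]\label{main:psel}
For every integer $c\ge1$, every P-selective language belongs to
$\mathrm P/\bigl(n^2/4-(c/2)n\log n+O(n)\bigr)$. In particular every
P-selective language belongs to $\mathrm P/\lfloor n^2/4\rfloor$.
\end{theorem}

The proof relativizes, and no relativizing proof can let $c$ grow with $n$.
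Indeed, the oracle in~\cite[proof of Theorem~9.1]{BD26b} has a selective
language on which each polynomial-time machine $M$ needs more than
$n^2/4-C_Mn\log n$ bits at infinitely many lengths.

\subsection{How the hypothesis is removed}
The fixed point of~\cite{BD26b} supplies a distribution on anchors and a length
$r$. The distribution has entropy about $r$, and $r$ samples from it cover the
members. With shared randomness, a sample of entropy $r$ can be named in about
$n-r$ bits by its position in a public random list, as in rejection
sampling~\cite{HJMR10}. The total is then $r(n-r)\le n^2/4$. The difficulty is
to generate the lists.

We use the fact that there are only $2^n$ vertices to cover. The anchors need
only imitate the distribution on these $2^n$ tests, whose complexity is
irrelevant. An averaging sampler handles that many tests with a key of $O(n)$
bits, and one key serves all anchors. This leaves an overhead of $O(\log n)$
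bits per anchor. Applying the same step again, to blocks of about $\sqrt r$
descriptions, reduces the total overhead to $O(n)$
(Section~\ref{sec:coding}).

Two further ideas give the saving below $n^2/4$ (Section~\ref{sec:upper}).
First, the advice names a cell of about $q/n$ vertices around each anchor. The
decoder never learns which vertex is the anchor, because one count lets it use
the entire list. Second, we allow the sample to miss a number of vertices
proportional to $n-\log(q/n)$. For polynomial $q$ this raises the entropy of
each anchor by $\log n-O(1)$. The argument of Szekeres and Szekeres then
disposes of all missed vertices at once.

\subsection{Why the lower bound loses only a linear term}
We keep the hidden-core distribution of~\cite{BD26a} and the degree-two masks
of~\cite{BD26b}. The earlier analysis loses order $n\log n$ in two places. It
adds the probability that many cores are discovered to the probability that few
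discoveries suffice. It also amplifies the decoder, which multiplies $q$ by
$n$.

We multiply the two probabilities, by running the input with the most
discoveries first. We still repeat the decoder, but charge each discovery
according to the repetition in which it occurs. Suppose many cores appear only
in late repetitions. Then a single run is unlikely to see any given one of
them, and an input whose label is revealed by just twenty such cores defeats
the decoder. Inputs of this kind are plentiful. Hence a successful decoder
makes almost all its discoveries early, and repetition gains it only $O(L)$
bits (Section~\ref{sec:lower}).

\paragraph{Open problems.}
We do not determine the linear term in Theorem~\ref{main:tradeoff}, or the
tradeoff for $q<n$. For unrelativized P-selective languages the best lower
bound is still $n+1$. The results of~\cite{BD26b} on equilibrium search are not
improved here.

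\section{Short descriptions of samples}\label{sec:coding}
This section does not involve tournaments. In its main result, $H$ plays the
role of the R\'enyi entropy of order $1+1/r$. Neither the distribution nor the
tests need to be computable. We assume $n\ge2$.

\begin{theorem}[Describing a sample]\label{thm:coding}
Let $1\le d,r\le n$, and let $\mu$ be a distribution on $\bits^d$. Suppose that
$h:\bits^d\to\{0,\dots,d\}$ and an integer $H\ge0$ satisfy
\[
 \mu(c)\le2^{-h(c)}\ \text{ for all }c,\qquad
 \Ex_{c\sim\mu}\,2^{-h(c)/r}\le2^{-H/r}.
\]
Let $\mathcal F$ be a list of at most $2^n$ functions $\bits^d\to[0,1]$. From
some string of $r(d-H)+O(n)$ bits, a fixed algorithm prints in time $n^{O(1)}$
points $c_1,\dots,c_r$ in the support of $\mu$ such that
\[
 \sum_{f\in\mathcal F}\prod_{i=1}^rf(c_i)
 \le23\Bigl(1+\sum_{f\in\mathcal F}(\Ex_\mu f)^r\Bigr).
\]
\end{theorem}

We use the extractor of Guruswami, Umans and Vadhan~\cite{GUV09}. For all
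$\ell\ge k$ and $\epsilon>0$ they construct a map
$\operatorname{Ext}:\bits^\ell\times\bits^t\to\bits^{\lfloor k/2\rfloor}$ with
$t=O(\log(\ell/\epsilon))$, computable in time polynomial in $\ell$ and
$\log(1/\epsilon)$. Its output is $\epsilon$-close to uniform whenever the
first argument has min-entropy at least $k$ and the second is independent and
uniform.

Such a map is an averaging sampler~\cite{Zuc97}. For a $[0,1]$-valued function
$F$, fewer than $2^{k+1}$ strings $\sigma$ make the average of
$F(\operatorname{Ext}(\sigma,i))$ over $i$ differ from the mean of $F$ by more
than $\epsilon$. So with $\ell=k+n+3$, one $\sigma$ is accurate for any
$2^{n+1}$ given functions.

We specify a field $\F_{2^m}$ by an irreducible polynomial, at a cost of $O(m)$
bits, and identify its elements with $m$-bit strings. The next lemma deletes
the last $b$ bits of a string of mass at most $2^{-b}$ and recovers them from a
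hash of the other bits.

\begin{lemma}[One round of shortening]\label{lem:shorten}
Let $\mu$ be a distribution on a set $Y$ of binary strings of length at most
$D$, where $D\ge2$. Let $b:Y\to\{0,\dots,\beta\}$ satisfy $b(y)\le|y|$ and
$\mu(y)\le2^{-b(y)}$. Fix $0<\eta\le1$ and at most $2^n+1$ tests
$f:Y\to[0,1]$. There are a key of $O(n+\beta+\log(D/\eta))$ bits, a positive
integer $t=O(\log(nD/\eta))$, and a distribution $\mu'$ on triples
$\omega=(d,b,z)$ with $z\in\bits^{d-b+t}$, with the following properties.
\begin{enumerate}
\item From the key and a triple $\omega$ in the support of $\mu'$, a fixed
algorithm computes a string $y=y(\omega)\in Y$ with $|y|=d$ and $b(y)=b$. Its
time is polynomial in $D$ and the key length.
\item Every such triple satisfies $\mu'(\omega)\le2^{b-t+1}\mu(y(\omega))$.
\item Every test satisfies $|\Ex_{\mu'}f(y(\omega))-\Ex_\mu f|\le\eta$.
\end{enumerate}
\end{lemma}
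\begin{proof}
We may assume $\beta\le D$. Split $Y$ into at most $(D+1)^2$ classes according
to $(d,b)=(|y|,b(y))$. Let $w_{d,b}$ equal $\mu$ on the class and zero
elsewhere. Put $m=\beta+\lceil\log D\rceil$. For
$\theta=(\theta_0,\theta_1,\theta_2)\in\F_{2^m}^3$ and $v\in\bits^{d-b}$, let
$y_{d,b}(\theta,v)$ be $v$ followed by the first $b$ bits of
\[
 \theta_1\sum_{i=1}^{d-b}v_i\theta_0^{\,i}+\theta_2 .
\]
For uniform $\theta$ each suffix is uniform. The polynomials of two distinct
strings $v$ agree at $\theta_0$ with probability at most $D2^{-m}\le2^{-b}$,
and otherwise the two suffixes are independent. So the two suffixes take
prescribed values with probability at most $2\cdot2^{-2b}$.

Include the constant function $1$ among the tests, and define
\[
 Z_f(\theta)=\sum_{d,b}2^b\sum_{v}(w_{d,b}f)\bigl(y_{d,b}(\theta,v)\bigr).
\]
Then $\Ex Z_f=\Ex_\mu f$. The contribution of one class to $Z_1$ has second
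moment at most $2^b\sum w_{d,b}^2+2(\sum w_{d,b})^2\le3$. Hence
$\Ex Z_1^2\le3(D+1)^4$. Put $\Gamma=24(D+1)^4/\eta$, and call $\theta$
\emph{light} if $Z_1(\theta)\le\Gamma$. The other values of $\theta$ contribute
at most $\Ex Z_1^2/\Gamma\le\eta/8$ to each $\Ex Z_f$.

Apply the sampler, with accuracy $\eta/(8\Gamma)$ rounded down to a power of
two, to the $[0,1]$-valued functions
$Z_f\mathbf1_{\rm light}/\Gamma$ on $\bits^{3m}$. It gives a string $\sigma$
and points $\theta^{(i)}=\operatorname{Ext}(\sigma,i)$ for $i\in\bits^t$. The
key consists of $\sigma$, the field and the numerical parameters. Decode
$\omega=(d,b,iv)$ as $y=y_{d,b}(\theta^{(i)},v)$. Give this triple weight
$2^{b-t}w_{d,b}(y)$ if $\theta^{(i)}$ is light, and weight zero otherwise.

The weighted sum of each test is within $\eta/4$ of $\Ex_\mu f$. In particular
the total weight is within $\eta/4$ of one. Normalize the weights to get
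$\mu'$. This at most doubles each weight and leaves error at most $\eta$ in
each test.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
Put $k=\lceil\sqrt r\,\rceil$ and $\tau=2^{-n/r}$. Note that $k\le r$ and
$H\le d$. Define the \emph{band} of a point by
$j(c)=\lfloor(h(c)-H)/k\rfloor$.

\emph{A test that controls the length.}
Along with $\mathcal F$ we use the test
\[
 f_0(c)=\tau\,2^{(H-h(c)+|H-h(c)|/k)/(2r)}\le\tau2^{d/r}\le1 .
\]
For real $y$ and $0<\delta\le1$, the inequalities
$1\pm\delta\le e^{\pm\delta}$ and convexity give
\[
 \cosh y\ge\tfrac{1+\delta}2e^{|y|-\delta}+\tfrac{1-\delta}2e^{\delta-|y|}
 \ge e^{\delta|y|-\delta^2}.
\]
Take $\delta=1/k$ and $y=(H-h(c))\ln2/(2r)$. Then
$f_0(c)=\tau e^{y+\delta|y|}\le\tau e^{1/r}(1+e^{2y})/2$. The hypothesis says
$\Ex_\mu e^{2y}\le1$, so $\Ex_\mu f_0\le\tau e^{1/r}$. For every test write
$\bar f=\max\{\tau,\Ex_\mu f\}$.

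\emph{Shortening single points.}
Apply Lemma~\ref{lem:shorten} to the support of $\mu$, with $D=n$,
$\eta=\tau/r$ and $b_1(c)=\max\{0,H+kj(c)\}$. This is permitted because
$0\le h(c)-b_1(c)<k$. We obtain a key of $O(n)$ bits, an integer
$t_1=O(\log n+n/r)$, and a distribution on triples under which every test has
mean at most $(1+1/r)\bar f$.

Encode a triple $(d,b,z)$ that decodes to $c$ by writing $j(c)$ in signed
unary, in $|j(c)|+2$ bits, followed by $z$. The band determines $b$ and hence
$|z|$, so the code is prefix-free. Put $g=h(c)-b_1(c)+t_1-1$, which lies in
$[0,k+t_1]$. The codeword has mass at most $2^{-g}$ and length
\[
 g+\bigl(d-h(c)+|j(c)|+3\bigr)=O(n).
\]

\emph{Shortening blocks.}
Divide the $r$ positions into $B=\lceil r/k\rceil\le k$ blocks, all of size $k$
except possibly the last. For a block of size $k'$, consider the concatenation
of $k'$ independent codewords. Apply Lemma~\ref{lem:shorten} to its law, taking
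for $b$ the sum of the values $g$, for tests the products $\prod_if(c_i)$, and
$\eta=\tau^k/r$. Here $D=O(kn)$, $\beta=k(k+t_1)=O(n)$ and
$\log(1/\eta)=O(n)$. The key therefore has $O(n)$ bits, and
$t=O(\log n+kn/r)$. We need at most two such keys, one for each block size.

Draw the $B$ blocks independently from the resulting distributions. The two
integers in each triple take $O(\log n)$ bits. Since $Bk\le2r$, the overheads
add up to $B\cdot O(\log n+kn/r)=O(n)$. Every possible outcome $c_1,\dots,c_r$
thus has a description, keys and parameters included, of length
\begin{equation}\label{eq:length}
 \sum_{i=1}^r\bigl(d-h(c_i)+|j(c_i)|\bigr)+O(n).
\end{equation}
Decoding inverts the two rounds in polynomial time.

\emph{Choosing an outcome.}
On a block of size $k'$, the product of a test has mean at most
$(1+1/r)^{k'}\bar f^{k'}+\tau^k/r\le(1+1/r)^{k'+1}\bar f^{k'}$. By independence,
$\Ex\prod_{i\le r}f(c_i)\le e^2\bar f^r$. We also have
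$\bar f^r\le2^{-n}+(\Ex_\mu f)^r$ and $\bar f_0^r\le e\tau^r$. By Markov's
inequality, some outcome satisfies both
\[
 \sum_{f\in\mathcal F}\prod_if(c_i)
 \le3e^2\Bigl(1+\sum_{f\in\mathcal F}(\Ex_\mu f)^r\Bigr)
 \qquad\text{and}\qquad
 \prod_if_0(c_i)\le3e^3\tau^r .
\]
The first inequality is the required one. Since $3e^3<2^6$, the second gives
\[
 \sum_i\bigl(H-h(c_i)+|H-h(c_i)|/k\bigr)\le12r .
\]
As $|j(c)|\le|H-h(c)|/k+1$, the length \eqref{eq:length} is at most
$r(d-H)+O(n)$.
\end{proof}

\section{Polynomial-time decoding}\label{sec:upper}
A vertex $a$ \emph{certifies} $x$ if $x=a$ or $x\succ a$. A set \emph{covers}
$S$ if each vertex of $S$ is certified by one of its elements. We first note
that a list of anchors may be diluted with nonmembers. Labelling a sample by a
single number appears in the average-case decoder of~\cite{BD26a}, and a
degree test appears in~\cite[Theorem~7.1]{BD26b}.

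\begin{lemma}[One count suffices]\label{lem:count}
Let $(E,P)$ be a legal cut, and suppose that $D\cap P$ covers $P$. Then
$x\in P$ if and only if more than $|D\setminus P|$ elements of $D$ certify $x$.
\end{lemma}
\begin{proof}
A member is certified by all of $D\setminus P$ and by some element of
$D\cap P$. A nonmember is certified by no element of $P$.
\end{proof}

The next lemma is the fixed point of~\cite[Lemmas~2.1 and~2.2]{BD26b}. We need
it with normalization $\zeta\ge1$, and we count a tie as half a miss.

\begin{lemma}[A distribution of anchors]\label{lem:fixed}
Let $S$ be a nonempty tournament and let $\zeta\ge1$. For a distribution $p$ on
$S$ put $s(x)=p(x)/2+\sum_{a\succ x}p(a)$. There are $p$ and a real $J\ge1$
such that $\sum_xs(x)^J\le\zeta$. If $J>1$, they also satisfy
\[
 \sum_xp(x)^{1+1/J}=\tfrac12\zeta^{-1/J},\qquad J\le\log(|S|/\zeta).
\]
\end{lemma}
\begin{proof}
Every $p$ has $\sum_xp(x)s(x)=1/2$, so $Z=\sum_xs(x)^J$ is positive. Let
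$J_*=\log|S|+2$. On pairs $(p,J)$ with $J\in[1,J_*]$, consider the continuous
map that replaces $p$ by $s^J/Z$ and replaces $J$ by the point of $[1,J_*]$
nearest to $J+\log(Z/\zeta)$. Take a Brouwer fixed point. By convexity,
\[
 |S|^{-1/J}\le\sum_xp(x)^{1+1/J}=\tfrac12Z^{-1/J},
\]
so $Z\le|S|2^{-J}$. If $J=J_*$ then $Z<1\le\zeta$, and the map would decrease
$J$. Thus $J<J_*$, which forces $Z\le\zeta$, with equality when $J>1$.
\end{proof}

Identify $\bits^n$ with $\F_{2^n}$. For $\alpha\ne0$ and $c\in\bits^d$, the
\emph{cell} $c$ is the set of vertices $a$ such that $\alpha a$ begins with
$c$. It has $2^{n-d}$ elements, which are easy to list.

\begin{lemma}[Covering all but a few vertices]\label{lem:cells}
Let $1\le d\le n$ and $1\le\zeta\le n$. Let $S\subseteq\bits^n$ be a nonempty
tournament with $|S|\le2^{d+2}$. For some $\alpha$ and some
$1\le r\le\max\{1,\lceil\log(|S|/\zeta)\rceil\}$, there are $r$ cells, each
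meeting $S$, whose vertices in $S$ certify all but at most $23(1+\zeta)$
vertices of $S$. A fixed polynomial-time algorithm recovers $\alpha$ and the
names of these cells from $r(d-\log\zeta-r)+O(n)$ bits.
\end{lemma}
\begin{proof}
Take $p$ and $J$ from Lemma~\ref{lem:fixed}. If $J=1$, a random anchor from $p$
leaves at most $\zeta$ vertices uncertified on average, and we name the cell of
a good anchor. Assume $J>1$, and put $r=\lceil J\rceil\le n$ and
$A=\sum_ap(a)^{1+1/J}$.

Choose $\alpha\ne0$ uniformly, and write $c(a)$ for the cell of $a$. Let
$\mu(c)$ be the $p$-mass of cell $c$, and put
$h(c)=\min\{d,\lfloor\log(1/\mu(c))\rfloor\}$. Then
$\mu(c)\le2^{-h(c)}\le2(\mu(c)+2^{-d})$. Distinct vertices share a cell with
probability at most $2^{-d}$, so $\Ex_\alpha\mu(c(a))\le p(a)+2^{-d}$. Using
concavity of $x^{1/J}$ twice,
\[
 \Ex_\alpha\Ex_\mu2^{-h/J}
 \le2^{1/J}\sum_ap(a)\bigl(p(a)+2^{1-d}\bigr)^{1/J}
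 \le2^{1/J}\Bigl(A+\frac{2^{1-d}}J\sum_ap(a)^{1/J}\Bigr).
\]
Now $\sum_ap(a)^{1/J}\le|S|^{1-1/J}\le|S|A$. The right side is therefore at
most
\[
 2^{1/J}(1+8/J)A\le2^{-(J+\log\zeta-13)/J}.
\]
Fix $\alpha$ for which $\Ex_\mu2^{-h/J}$ obeys this bound, and set
$H=\max\{0,\lfloor J+\log\zeta\rfloor-13\}$. Since $r\ge J$, Jensen's
inequality gives $\Ex_\mu2^{-h/r}\le2^{-H/r}$.

For $x\in S$ let $f_x(c)$ indicate that no vertex of $S$ in cell $c$ certifies
$x$. Then $\Ex_\mu f_x\le s(x)$, so $\sum_x(\Ex_\mu f_x)^r\le\zeta$. Apply
Theorem~\ref{thm:coding} to these tests, and note that
$H\ge r+\log\zeta-15$.
\end{proof}

\begin{theorem}[An explicit list]\label{thm:list}
Let $n\le q\le N$ and $L=\log(N/q)$. For every tournament on $\bits^n$ and
every vertex set $P$, some string of $L^2/4+O(n)$ bits makes a fixed algorithm
print a set $D$ such that $|D|\le q$ and $D\cap P$ covers $P$. The algorithm
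runs in time $q\,n^{O(1)}$ and does not access the tournament.
\end{theorem}
\begin{proof}
For bounded $n$, list Ko's greedy cover of at most $n$ vertices. Assume that
$n$ is large and $P$ is nonempty. Put
\[
 g=\lfloor\log(q/n)\rfloor,\qquad d=n-g,\qquad\zeta=d/200 .
\]
Then $L+\log n\le d<L+\log n+1$ and $d\le n$. In particular $d$ is large, so
$\zeta\ge64$ and $23(1+\zeta)\le d/8$.

\emph{Clearing the easy vertices.}
This step follows~\cite[Theorem~4.3]{BD26b}, with limited independence. Take
the image of the first $2^g$ field elements under a uniformly random affine map
of $\F_{2^n}$. These points are pairwise independent. If $\kappa$ vertices of
$P$ certify $x\in P$, Chebyshev's inequality shows that the points miss all of
them with probability at most $2^d/\kappa$. Among any $i$ vertices of a
tournament, one is certified by at least $(i+1)/2$ of them. So the $i$th
smallest value of $\kappa$ exceeds $i/2$.

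Take two independent such images. Let $S$ consist of the vertices of $P$ not
certified by any vertex of $P$ in either image. Then
\[
 \Ex|S|\le\sum_{i\ge1}\min\{1,(2^{d+1}/i)^2\}\le2^{d+2}.
\]
Fix two maps with $|S|\le2^{d+2}$. They cost $O(n)$ bits. If $S$ is empty, the
two images form the required set.

\emph{Naming cells.}
Otherwise apply Lemma~\ref{lem:cells}. It gives $r\le d-4$ cells and leaves a
set $R\subseteq S$ of at most $d/8$ uncertified vertices. The cells cost at
most
\[
 r(d-\log d-r)+O(n)\le\tfrac14(d-\log d)^2+O(n)=\tfrac14L^2+O(n)
\]
bits. The last step uses $d-\log d=L+\log(n/d)+O(1)$ and
$L\log(n/d)\le d\log(n/d)\le n$.

\emph{The remaining vertices.}
We adapt the argument of~\cite{SS65}. Suppose some $y\in P$ is beaten by every
vertex of $R$. Then $y$ certifies all of $R$. Let $D$ consist of the two
images, the $r$ cells and $y$. Naming $y$ costs $n$ more bits, and
$|D|\le(r+3)2^g\le q$.

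If there is no such $y$, every vertex of $P$ equals or beats a vertex of $R$.
So $R$ itself covers $P$. Discard the earlier choices and let $D$ be the union
of the cells that meet $R$. Its size is at most $(d/8)2^g\le q$. Its
description takes $d^2/8+O(n)\le L^2/4+O(n)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:tradeoff}(1) and Theorem~\ref{main:psel}]
The advice consists of the string from Theorem~\ref{thm:list} and the number
$|D\setminus P|$. The decoder prints $D$, compares its input with each element,
and applies Lemma~\ref{lem:count}. For a P-selective language, orient each pair
by running the selector on it in sorted order, and take $q=n^c$. Finitely many
lengths can be stored in the program.
\end{proof}

\section{The algebraic lower bound}\label{sec:lower}
Throughout this section $L=\log(N/q)$ exceeds a sufficiently large absolute
constant. For smaller $L$ the claim is trivial. Put
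\[
 K=2^{\lfloor L/2+\log L\rfloor},\qquad T=N/K,\qquad s=\lceil100L\rceil .
\]
Thus $L2^{L/2-1}\le K\le L2^{L/2}$ and $T/q\ge2^{L/2}/L\ge8es$.

The random instance is that of~\cite{BD26a,BD26b}. Divide the vertices into $K$
buckets of size $T$. Bucket $\beta$ receives a uniformly placed \emph{core}
$t_\beta$ and a uniform label $\lambda_\beta\in\bits$, all independently. The
set $P$ consists of the cores labelled one. An edge between two cores with
different labels is won by the one in $P$, and an edge between equal labels is
oriented at random. A core wins against any other kind of vertex, and the
remaining edges follow lexicographic order. Given the table, draw a uniform
degree-two extension independently for each field.

Until the end of the section we fix the decoder and one advice word. We may
take its tapes to form a countable set.

\subsection{What a set of queries can see}
Write each query point as a pair of halves in $\F^n$. A query set $Q$
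\emph{addresses} a vertex $u$ if, for some field and one of the two halves,
every multilinear polynomial vanishing on those halves of the queries over that
field also vanishes at $u$. Let $\Adr(Q)$ be the set of addressed vertices. It
grows with $Q$. Evaluations at Boolean points are linearly independent
functionals on multilinear polynomials, so $|\Adr(Q)|\le2|Q|$. The following
lemma restates~\cite[Lemmas~6.1 and~6.2]{BD26b}.

\begin{lemma}[Masking an edge]\label{lem:mask}
Prescribe answers to a finite query set $Q_1\cup Q_2$. If
$u\notin\Adr(Q_1)$ and $v\notin\Adr(Q_2)$ are distinct, reversing the edge
between $u$ and $v$ does not change the probability of these answers given the
table.
\end{lemma}
\begin{proof}
Work in one field, and let $\delta_u$ be the multilinear indicator of $u$.
Choose a multilinear $g$ with $g(u)=1$ that vanishes on the first halves of
$Q_1$. Choose a multilinear $g'$ with $g'(v)=1$ that vanishes on the second
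halves of $Q_2$. Then $\delta_u(Y)g(Y)\delta_v(Z)g'(Z)$ has individual degree
at most two and vanishes on all queries. On Boolean points it is the indicator
of $(u,v)$. Exchanging the roles of the halves gives such a polynomial for
$(v,u)$. Adding their difference, with the appropriate sign, is a bijection
between the extensions of the two tables, and it preserves every answer.
\end{proof}

Taking $Q_2=\varnothing$ shows that the likelihood of a transcript depends only
on edges with both endpoints addressed. The lemma applies to adaptive
transcripts because, once inputs and tapes are fixed, such a transcript is just
a list of prescribed answers.

\subsection{The price of discoveries}
The \emph{block} of bucket $\beta$ consists of $2s$ runs on input $t_\beta$.
All runs of all blocks have independent tapes. A block \emph{fails} if at least
$2/5$ of its last $s$ runs give the wrong answer. It \emph{discovers}
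$\gamma\ne\beta$ at time $k_\gamma$ if $k_\gamma$ is the least $k$ such that
the queries of its first $k$ runs together address $t_\gamma$. Its \emph{score}
is
\[
 \Sigma_\beta=\sum_{\gamma\text{ discovered}}\bigl(L/2-2\log k_\gamma\bigr).
\]
Every term is positive because $k_\gamma\le2s$.

\begin{lemma}[High scores are rare]\label{lem:score}
For each $\beta$ and $z$, $\Pr[\Sigma_\beta\ge z]\le e^{7L}2^{-z}$.
\end{lemma}
\begin{proof}
Condition on the tapes, the labels, the orientations among cores, and
$t_\beta$. When a query is issued, and before it is answered, \emph{test} the
newly addressed vertices one by one by revealing whether each is a core. The
tests determine all edges between addressed vertices. By
Lemma~\ref{lem:mask}, each core not yet revealed therefore remains uniform on
the untested vertices of its bucket.

There are at most $4qs\le T/2$ tests, so each makes a discovery with
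conditional probability at most $2/T$. The first $k$ runs cause at most $2qk$
tests, so test $i$ occurs at a time at least $\lceil i/(2q)\rceil$. Hence
\[
 \Ex\,2^{\Sigma_\beta}
 \le\prod_{i\ge1}\Bigl(1+\frac2T\cdot\frac{2^{L/2}}{\lceil i/(2q)\rceil^2}\Bigr)
 \le\exp\Bigl(\frac{4q2^{L/2}}T\cdot\frac{\pi^2}6\Bigr)\le e^{7L}.
\]
Markov's inequality gives the claim.
\end{proof}

We examine blocks in rounds, starting from a specified bucket $\alpha$. Round
zero executes the block of $\alpha$. Each later round executes the block of the
first unused bucket whose core is not addressed by the union of all earlier
queries. The process stops if there is no such bucket.

\begin{lemma}[There are many rounds]\label{lem:rounds}
Except with probability $2^{-K/2}$, rounds $1,\dots,K/4$ all take place.
\end{lemma}
\begin{proof}
Perform the tests of the preceding proof for the union of all queries, and
reveal each input when its bucket is selected. Selection depends only on
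revealed information, so the other cores stay uniform on untested vertices.
Suppose the process stops early. Then it used at most $K/4$ buckets and made at
most $qsK$ tests, and these found at least $3K/4$ cores. At most
$2qsK/T\le K/4$ buckets received more than $T/2$ tests. So there were $K/2$
successful tests, each with conditional success probability at most $2/T$. The
probability of this is at most
$\binom{qsK}{K/2}(2/T)^{K/2}\le(4eqs/T)^{K/2}\le2^{-K/2}$.
\end{proof}

\subsection{A fresh block fails or has a high score}
Put $z_j=jL/2-1604L$. Call a block \emph{$j$-bad} if it fails or has score at
least $z_j$. A \emph{history} lists the tapes, transcripts and input labels of
the completed rounds.

\begin{lemma}[One round]\label{lem:fresh}
Let $1\le j\le L$ be an integer. Condition on all core locations and on a
history after which bucket $\beta$ is selected. The block of $\beta$ is $j$-bad
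with probability at least $2^{-j-2}$.
\end{lemma}
\begin{proof}
Condition also on the other labels and on all edges not incident to $t_\beta$.
Call the edge between $t_\beta$ and $t_\gamma$ \emph{neutral} if $t_\gamma$
wins it exactly when $\lambda_\gamma=1$. We can generate the edges at $t_\beta$
from $\lambda_\beta$ and independent fair coins $\epsilon_\gamma$: the edge is
neutral unless $\lambda_\gamma=\lambda_\beta$ and $\epsilon_\gamma=1$. The
history does not address $t_\beta$, so $\lambda_\beta$ and these coins are
still uniform. Let $U$ be the law of the block's tapes and transcripts when all
these edges are neutral, with the extensions conditioned on the history.

Expose $\epsilon_\gamma$ when the block issues the query that discovers
$\gamma$, before the answer. Break ties by bucket order. Apply
Lemma~\ref{lem:mask} with the earlier rounds as $Q_1$ and the block's answered
queries as $Q_2$. It shows that their joint likelihood does not depend on the
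edges from $t_\beta$ to undiscovered cores. This has two consequences.
\begin{enumerate}
\item[(a)] Given $\lambda_\beta$ and everything seen so far, the unexposed
coins are independent and fair.
\item[(b)] While all exposed coins are zero, the answers follow $U$, for either
value of $\lambda_\beta$.
\end{enumerate}
Let $\xi_1,\xi_2,\dots$ be the coins in order of exposure, continued by
independent fair padding bits after the block ends. By (a), at any moment the
unexposed terms of this sequence are fair and independent of the past.

Put $J=j+\lceil8\log(2s)\rceil\le2L$. Let $M_k$ count the discoveries by time
$k$, and let $u_k=\max\{0,J-M_k\}$. If $M_{2s}>J$, the score is at least
$J(L/2-2\log(2s))\ge jL/2$, so the block is $j$-bad. We now write ``bad'' for
$j$-bad and assume, for a contradiction, that $\Pr[\text{bad}]<2^{-j-2}$.

\emph{Twenty coins that one run is unlikely to see.}
Fix $0\le k<s$ and a record $\rho$ of the first $k$ runs, with $U(\rho)>0$ and
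$u=u_k\ge\sqrt L$. Let $\mathcal E_\rho$ be the event that these runs produce
$\rho$ and all $M_k$ exposed coins are zero. Let $\mathcal B$ be the event that
exactly twenty of the $u$ bits $\xi_{M_k+1},\dots,\xi_J$ equal one. By (a) and
(b),
\[
 \Pr[\mathcal E_\rho\cap\mathcal B]=2^{-J}\binom u{20}U(\rho),
\]
and $\lambda_\beta$ is uniform given this event. Write $\Pr'$ for probability
conditioned on it, and put $\Delta(\rho)=\Ex_U[u_k-u_{k+1}\mid\rho]$.

Consider a record $\rho'$ of run $k+1$ that makes $a\le u$ discoveries. For
either label, the conditional probability under $\Pr'$ of seeing $\rho'$ with
$a$ zero coins is
\[
 U(\rho'\mid\rho)\binom{u-a}{20}\Big/\binom u{20}
 \ge U(\rho'\mid\rho)\,(1-20a/u).
\]
The output in $\rho'$ is wrong for one of the two labels. Records with $a>u$
have $u_k-u_{k+1}=u$, so they contribute negative terms to the bound below.
Summing over $\rho'$ gives
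\begin{equation}\label{eq:error}
 {\Pr}'[\text{run }k+1\text{ errs}]\ge\tfrac12-10\Delta(\rho)/u .
\end{equation}

Now permute the tapes of runs $k+1,\dots,2s$. This permutes their transcripts
and preserves $\mathcal E_\rho$ and the final set of discoveries. When
$M_{2s}\le J$ it also preserves $\mathcal B$, which then depends only on the
unordered discovered coins and the padding bits. Thus
${\Pr}'[\text{run }i\text{ errs and }M_{2s}\le J]$ is the same for all $i>k$.
Average it over the last $s$ runs. A block that is not bad has $M_{2s}\le J$
and errs in less than $2/5$ of these runs. So the left side of
\eqref{eq:error} is at most $2/5+\Pr'[\text{bad}]$. Rearranging,
\begin{equation}\label{eq:drift}
 U(\rho)\bigl(u-100\Delta(\rho)\bigr)
 \le10u\,2^J\binom u{20}^{-1}\Pr[\text{bad}\cap\mathcal E_\rho].
\end{equation}

\emph{Discoveries come early.}
The events $\mathcal E_\rho$ are disjoint. We have $u\le2L$,
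$2^{J-j}=O(L^8)$ and $\binom u{20}=\Omega(L^{10})$. By our assumption, the
right sides of \eqref{eq:drift} sum to $O(1/L)\le1$. Records with
$u_k<\sqrt L$ add at most $\sqrt L$ to the sum of the left sides. With
$\bar u_k=\Ex_Uu_k$ we obtain
\[
 \bar u_k-100(\bar u_k-\bar u_{k+1})\le\sqrt L+1\qquad(0\le k<s).
\]
Hence $\bar u_k\le0.99^kJ+\sqrt L+1$ for $k\le s$. Since $u_k$ is
nonincreasing, $\bar u_k\le0.99^{k/2}J+\sqrt L+1$ for $k\le2s$. Therefore
\[
 W=\sum_{k=1}^{2s-1}u_k\log(1+1/k)
 \quad\text{satisfies}\quad
 \Ex_UW\le200J+(\sqrt L+1)\log(2s)\le401L .
\]
So $U(W\le802L)\ge1/2$. If a block makes at least $j$ discoveries, at most
$u_k$ of the first $j$ occur after time $k$. The sum of $\log k_\gamma$ over
those $j$ discoveries is then at most $W$.

\emph{Setting $j$ coins to zero.}
Return to the true law and condition on $\xi_1=\dots=\xi_j=0$, an event of
probability $2^{-j}$. Stop the record when the query making the $j$th discovery
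is issued, or at the end of the block if there is no such query. By (a) and
(b), the stopped record has the same law as under $U$ and is independent of
$\lambda_\beta$.

With probability at least $1/2$, one of two things therefore happens. The
record may contain $j$ discoveries with $\sum\log k_\gamma\le802L$, in which
case the final score is at least $z_j$. Or the record is a complete block, in
which case at least half of its last $s$ outputs are wrong for one of the two
labels. Thus $\Pr[\text{bad}]\ge2^{-j}\cdot\frac12\cdot\frac12$, a
contradiction.
\end{proof}

\subsection{Ruling out short advice}
\begin{theorem}[Success on all cores]\label{thm:success}
For each fixed advice word, the probability over the instance and the tapes
that no block fails is at most $2^{-L^2/4+O(L)}$.
\end{theorem}
\begin{proof}
Let $\Sigma=\max_\beta\Sigma_\beta$, so that $\Sigma\ge0>z_0$. By
Lemma~\ref{lem:score}, the event $\Sigma\ge z_{\lfloor L\rfloor}$ has
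probability at most $2^{-L^2/2+O(L)}$.

Fix $1\le j\le L$, and suppose that no block fails and
$z_{j-1}\le\Sigma<z_j$. Then no block is $j$-bad, and some bucket $\alpha$ has
$\Sigma_\alpha\ge z_{j-1}$. Start the rounds from $\alpha$. Its score is
determined by the locations and round zero. So are the scores and failures of
later blocks by the locations and the history. A union bound over $\alpha$ and
Lemmas~\ref{lem:score}--\ref{lem:fresh} bound the probability of this case by
\[
 K\Bigl(e^{7L}2^{-z_{j-1}}(1-2^{-j-2})^{K/4}+2^{-K/2}\Bigr).
\]
Write $j=L/2-y$. Since $K\ge L2^{L/2-1}$, the first term in parentheses is at
most
\[
 2^{-L^2/4+O(L)}\,2^{L(y/2-2^{y-5})}.
\]
The function $y/2-2^{y-5}$ is bounded above on the real line. Also
$K2^{-K/2}\le2^{-L^2}$. Summing over $j$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:tradeoff}(2)]
Suppose a word gives error at most $1/3$ on every input of an instance. By
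Hoeffding's inequality, the probability over the tapes that some block fails is
at most $Ke^{-2s/225}\le1/2$. By Theorem~\ref{thm:success}, a fixed word
therefore has this property with probability at most $2^{-L^2/4+O(L)}$ over the
instance. Fewer than $2^{\ell+1}$ words have length at most $\ell$. If they
serve all instances, then $\ell\ge L^2/4-O(L)$.
\end{proof}

\section{Consequences for tournaments}
A set dominates a tournament if it covers all vertices of the reversed
tournament. Let $U(N,q)$ be the size of the smallest family of sets, each with
at most $q$ vertices, that contains a dominating set for every tournament on
$\bits^n$. The estimate of $\log U(N,q)$ in~\cite[Corollary~4.4]{BD26b} has
error $O(n+L\log(L+2))$ and uses a random family.

\begin{corollary}[Explicit universal families]
For $n\le q\le N$ we have $\log U(N,q)=L^2/4\pm O(n)$. The upper bound is
attained by a family whose members can be printed from their indices in time
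$q\,n^{O(1)}$.
\end{corollary}
\begin{proof}
For the upper bound, apply Theorem~\ref{thm:list} to the reversed tournament
with $P=\bits^n$. For the lower bound, take a legal cut and reverse the edges
between $P$ and its complement. Some member $D$ of the family covers all
vertices of the new tournament. There a vertex of $P$ can be certified only
from within $P$, so $D\cap P$ covers $P$. By Lemma~\ref{lem:count}, the index
of $D$ and $O(n)$ further bits suffice as advice for a $q$-query decoder. Apply
Theorem~\ref{main:tradeoff}(2).
\end{proof}

At $q=n$, every tournament thus has a dominating set of at most $n$ vertices
that can be printed in polynomial time from $n^2/4-\frac12n\log n+O(n)$ bits.
The bound $n^2/4+O(n)$ was suggested in~\cite[Remark~4.6]{BD26b}, under
$\mathrm H$ and for tournaments with small circuits. The hypothesis can also be
dropped from the bound for boundary components in~\cite[Theorem~1.6]{BD26b}.

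\begin{corollary}[Boundary components in polynomial time]
Suppose the smaller of the two strong components adjacent to a nontrivial legal
cut has $2^v$ vertices, and put $u=\min\{v,n/2\}$. A deterministic
polynomial-time decoder recognizes the cut with $u(n-u)+O(n)$ advice bits.
\end{corollary}
\begin{proof}
After reversing all edges and exchanging the sides if necessary, this component
$S$ is the last one in $P$. The rest of $P$ beats all of $S$, so anchors in $S$
that cover $S$ certify exactly the vertices of $P$. Apply
Lemma~\ref{lem:cells} with $d=n$ and $\zeta=1$, so that cells are single
vertices. It gives $r\le v+1$ anchors in $S$ for $r(n-r)+O(n)$ bits, which is
at most $u(n-u)+O(n)$. At most $46$ vertices of $S$ remain uncertified, and we
list them in full.
\end{proof}

\section*{AI disclosure}
The new arguments and the text of this paper were produced by Claude, an AI
system.

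\end{document}
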